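# A short, self-contained proof of alphabet reduction for CSP reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsaka proved that Maxmin Binary CSP Reconfiguration over any fixed alphabet reduces to the same problem over a universal alphabet. The reduction preserves perfect completeness and loses only a universal factor in the gap. We give a direct proof whose only outside ingredient is Parseval's identity. It needs no reconfigurable codes, no robustization and no assignment-tester theorem. It also improves the alphabet size from $36^4$ to $5$, and the loss factor from $8000^4$ to $1280$.

## 1. Introduction

### The theorem

An *instance* $I$ consists of variables with finite domains, a nonempty list of constraints (repetitions allowed), and two satisfying assignments called its *endpoints*. A *path* is a sequence of assignments in which consecutive ones differ in at most one variable. It is *perfect* if each of its assignments satisfies all constraints. Define

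$$
\operatorname{gap}(I)=\min_{P}\ \max_{\psi\in P}\ (\text{fraction of constraints violated by }\psi),
$$

where $P$ ranges over paths between the endpoints. In the notation of [Ohs24a], this is $1-\mathsf{val}_G(\psi^{\mathsf{ini}}\leftrightsquigarrow\psi^{\mathsf{tar}})$.

In a *binary instance over $\Sigma$*, the variables are the vertices of a graph $(V,E)$ and have domain $\Sigma$. Each edge $e=(u,v)$ carries a constraint $(\psi(u),\psi(v))\in\pi_e$, where $\pi_e\subseteq\Sigma^2$.

**Theorem 1 (alphabet reduction).** A deterministic algorithm maps every binary instance $I$ over an alphabet of size $W$ to a binary instance $I'$ over an alphabet of size $5$, such that

1. if $\operatorname{gap}(I)=0$, then $\operatorname{gap}(I')=0$;
2. $\operatorname{gap}(I')\ge \operatorname{gap}(I)/1280$.

The running time is $2^{O(W^2)}\operatorname{poly}(|V|+|E|)$.

In particular, value $1$ is mapped to value $1$, and value below $1-\varepsilon$ is mapped to value below $1-\varepsilon/1280$. The algorithm does not depend on $\varepsilon$, which may be subconstant. This is the main theorem of [Ohs24a] (Theorem 3.1 there), with $W_0=5$ and $\kappa=1/1280$. As in that paper, "polynomial time" treats $W$ as an arbitrary constant. Section 3 discusses growing $W$.

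### Previous proofs

Ohsaka's proof gives $W_0=36^4$ and $\kappa=8000^{-4}$. It is the only direct proof I know of, and it has four stages.

1. A probabilistic argument shows that one can walk between two Hadamard codewords while staying $\frac14$-close to one of them and $(\frac14+\frac1{400})$-far from all others.
2. This is used to replace each constraint by a robust circuit with two decoding radii.
3. Each circuit is composed with a product of two copies of an assignment tester, whose existence is a cited theorem [Din07].
4. A cited reduction [Ohs24b] lowers the arity from four to two.

The theorem also follows, with unspecified constants, from the PSPACE-hardness of the gap problem [HO24, GKMRW, Ohs25], because deciding whether $\operatorname{gap}(I)=0$ is in PSPACE. That route relies on polynomial-size PCPs of proximity, and so contains the PCP theorem.

### What is new, and what is borrowed

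The main observation is that **the walk between codewords never has to be checked**. We give each vertex two tables and one bit saying which is in use. The unused table can be rewritten freely, and flipping the bit then replaces a whole codeword in one step. Each new variable affects the decoded label of at most one vertex, so every path decodes to a path. This removes stages 1 and 2, and the product in stage 3.

What remains is a static gadget for one constraint. We give a single family of three-literal clauses that works for any relation and is analysed by one Fourier identity. It needs no folding and no linearity or dictatorship test. Since the output consists of clauses, the return to arity two is also short.

Several ingredients have precedents.

- Karthik and Manurangsi (see [GKMRW]) use one global selector over four encoded copies of the whole assignment, with majority decoding. Our switches are a local, two-copy version that needs no consistency between copies. Ohsaka [Ohs24a] duplicates the auxiliary proofs, but not the codewords.
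- The long code is from [BGS98]. Our query pattern is a variant of Håstad's test for 3SAT [Hås01], and the resampling calculation is like the one in junta testing [FKRSS04].
- Guruswami, Opršal and Sandeep [GOS20] showed that, for static Label Cover, a long-code gadget and Parseval's identity can replace assignment testers. Lemma 2 is in the same spirit.
- Lemma 4 is the standard clause–literal reduction. Compare the reduction from 3SAT reconfiguration to binary instances in [Ohs23].

No result from these papers is used in the proof of Theorem 1.

## 2. The proof

A *clause* is a disjunction of literals on distinct two-valued variables. A literal that occurs twice is written once.

### 2.1 A gadget for one constraint

A *table on* a finite set $X$ is a function $\{\pm1\}^X\to\{\pm1\}$. We regard its entries as Boolean variables. The *long code* of $a\in X$ is the table $L_a(f)=f(a)$. Distinct long codes differ in exactly half of their entries.

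For a table $A$ on $\Sigma$, let $D(A)\in\Sigma$ be the label whose long code is nearest to $A$ in Hamming distance, with ties broken in a fixed order. Then $D(L_a)=a$, and the triangle inequality gives

$$
\Pr_f[A(f)\ne f(a)]\ge \tfrac14\qquad\text{for every }a\ne D(A). \tag{1}
$$

**Lemma 2.** Let $M=2^{2W^2+W+3}$. For every nonempty $R\subseteq\Sigma^2$ there is an explicit list $\Phi_R(A_1,A_2,B)$ of $M$ clauses, each with at most three literals. Its variables are the entries of two tables $A_1,A_2$ on $\Sigma$ and one table $B$ on $R$. It has the following properties.

- **(a)** If $r=(r_1,r_2)\in R$, then $(L_{r_1},L_{r_2},L_r)$ satisfies every clause.
- **(b)** If $(D(A_1),D(A_2))\notin R$, then at least $M/64$ clauses are violated, whatever $B$ is.

*Proof.* For every choice of

$$
k\in\{1,2\},\qquad f\in\{\pm1\}^\Sigma,\qquad x,z\in\{\pm1\}^R,\qquad c,d\in\{\pm1\},
$$

define

$$
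K=\{r\in R: f(r_k)=c\},\qquad
y(r)=\begin{cases}-x(r)&\text{if } r\in K,\\ z(r)&\text{if } r\in R\setminus K,\end{cases}
$$

and include the clause

$$
\big(A_k(f)\ne c\big)\ \vee\ \big(B(x)\ne d\big)\ \vee\ \big(B(y)\ne d\big).
$$

The two clauses for $d=\pm1$ together say: if $A_k(f)=c$, then $B(x)\ne B(y)$. Repeat the whole list $4^{W^2-|R|}$ times, so that its length is $M$.

**(a)** If the first literal is false, then $f(r_k)=c$, so $r\in K$. Hence $B(y)=y(r)=-x(r)=-B(x)$, and one of the other two literals is true.

**(b)** Choose $k,f,x,z$ uniformly and independently, and define $K$ and $y$ using $c=A_k(f)$. A clause is violated exactly when $c=A_k(f)$ and $d=B(x)=B(y)$. So the fraction of violated clauses is $\frac14\Pr[B(x)=B(y)]$.

By hypothesis, every $r\in R$ has $r_k\ne D(A_k)$ for at least one of the two values of $k$. By (1),

$$
\Pr[r\in K]\le \tfrac78\qquad\text{for every }r\in R. \tag{2}
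$$

Expand $B=\sum_{S\subseteq R}\beta_S\chi_S$ in the orthonormal basis $\chi_S(x)=\prod_{r\in S}x(r)$. By Parseval's identity, $\sum_S\beta_S^2=1$.

Condition on $k$ and $f$, which determine $K$. The pairs $(x(r),y(r))$ are then independent for different $r$, and both coordinates have mean zero. The product $x(r)y(r)$ has mean $-1$ if $r\in K$, and mean $0$ otherwise. Thus $\chi_S(x)\chi_T(y)$ has conditional mean $(-1)^{|S|}$ if $S=T\subseteq K$, and $0$ otherwise. Averaging over $k$ and $f$ gives

$$
\mathbb E[B(x)B(y)]=\sum_{S\subseteq R}(-1)^{|S|}\,\beta_S^2\,\Pr[S\subseteq K]\ \ge\ -\tfrac78 .
$$

The inequality holds because only nonempty sets $S$ can contribute negatively, and these have $\Pr[S\subseteq K]\le\frac78$ by (2). Therefore

$$
\Pr[B(x)=B(y)]=\tfrac12\big(1+\mathbb E[B(x)B(y)]\big)\ge\tfrac1{16}. \qquad\blacksquare
$$

### 2.2 Two tables and a switch

**Lemma 3.** A binary instance $I$ can be mapped to an instance $J$ consisting of $4M|E|$ clauses, each with at most five literals, such that $\operatorname{gap}(I)=0$ implies $\operatorname{gap}(J)=0$, and $\operatorname{gap}(J)\ge\operatorname{gap}(I)/256$.

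*Proof.* Give each vertex $v$ a *switch* $s_v\in\{0,1\}$ and two tables $A_v^0,A_v^1$ on $\Sigma$. Give each edge $e$ four tables $B_e^{ij}$ on $\pi_e$, for $i,j\in\{0,1\}$. The relation $\pi_e$ is nonempty because the endpoints of $I$ satisfy it.

For every edge $e=(u,v)$, all $i,j\in\{0,1\}$, and every clause $C$ of $\Phi_{\pi_e}(A_u^i,A_v^j,B_e^{ij})$, include the clause

$$
(s_u\ne i)\ \vee\ (s_v\ne j)\ \vee\ C .
$$

Under a given assignment, call the tables $A_v^{s_v}$ and $B_e^{s_us_v}$ *active*. Three of the four gadgets of an edge are satisfied by their switch literals. The fourth reads only active tables.

For a satisfying assignment $\psi$ of $I$, let $\sigma_\psi$ be the assignment with all switches $0$ and

$$
A_v^i=L_{\psi(v)},\qquad B_e^{ij}=L_{(\psi(u),\psi(v))}
$$

for all vertices $v$, edges $e=(u,v)$ and indices $i,j$. Lemma 2(a) gives:

$(*)$ *Any assignment whose active tables have the same values as in $\sigma_\psi$ satisfies $J$.*

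The endpoints of $J$ are $\sigma_{\psi^{\mathsf{ini}}}$ and $\sigma_{\psi^{\mathsf{tar}}}$, where $\psi^{\mathsf{ini}},\psi^{\mathsf{tar}}$ are those of $I$.

**Completeness.** Let $\psi,\psi'$ be satisfying assignments that differ only at $v$. It suffices to give a perfect path from $\sigma_\psi$ to $\sigma_{\psi'}$:

1. Rewrite every inactive table, entry by entry, to its value in $\sigma_{\psi'}$.
2. Set $s_v=1$.
3. Again rewrite every inactive table to its value in $\sigma_{\psi'}$.
4. Set $s_v=0$.

During step 1 the active tables agree with $\sigma_\psi$. The assignments $\sigma_\psi$ and $\sigma_{\psi'}$ differ only on tables of $v$ and of edges at $v$. Any such table that is active after step 2 was inactive during step 1, and so has been rewritten. Hence from step 2 onward the active tables agree with $\sigma_{\psi'}$, and after step 3 all tables do. The path ends at $\sigma_{\psi'}$, and it is perfect by $(*)$.

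**Soundness.** Decode an arbitrary assignment of $J$ by $\psi(v)=D(A_v^{s_v})$. Each variable of $J$ affects $\psi$ at no more than one vertex, and $\sigma_\psi$ decodes to $\psi$. So any path between the endpoints of $J$ decodes to a path between the endpoints of $I$.

At some point, the decoded assignment violates at least $\operatorname{gap}(I)\,|E|$ edges. By Lemma 2(b), each of these edges has at least $M/64$ violated clauses in its gadget with $(i,j)=(s_u,s_v)$. These make up at least a $\operatorname{gap}(I)/256$ fraction of the $4M|E|$ clauses. $\blacksquare$

### 2.3 Back to binary constraints

**Lemma 4.** An instance $J$ consisting of clauses with at most five literals can be mapped to a binary instance $I'$ over an alphabet of size $5$, such that $\operatorname{gap}(J)=0$ implies $\operatorname{gap}(I')=0$, and $\operatorname{gap}(I')\ge\operatorname{gap}(J)/5$.

*Proof.* Keep the variables of $J$. For each clause $C$ in the list, add a *pointer* $p_C$ whose domain is the set of literals of $C$. For each literal $\ell$ of $C$, add the binary constraint

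$$
p_C=\ell\ \Longrightarrow\ \ell\text{ is true}.
$$

Extend each endpoint by pointing to the first true literal of every clause.

**Soundness.** Forgetting the pointers turns a path for $I'$ into a path for $J$. Each violated clause forces one of its own binary constraints to be violated, and there are at most five constraints per clause.

**Completeness.** Follow a perfect path for $J$, and suppose its next step flips a variable $X$. Every clause has a literal that is true both before and after the flip, since otherwise it would contain both $X$ and $\neg X$. Move the pointers to such literals one at a time, and then flip $X$. After the last flip, move the pointers to their target values. Pointers always point to true literals, so this path is perfect.

**A common alphabet.** For each variable, fix a surjection from $\{1,\dots,5\}$ onto its domain and evaluate the constraints through it. Lift the endpoints using fixed right inverses. Paths project and lift with the same violated constraints, so the gap is unchanged. $\blacksquare$

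**Proof of Theorem 1.** Apply Lemma 3 and then Lemma 4. Gap zero is preserved, and the total loss is $256\cdot5=1280$. The output has at most $20M|E|$ edges. Its variables, constraints and endpoints are listed directly from the definitions above, in time $2^{O(W^2)}\operatorname{poly}(|V|+|E|)$. $\blacksquare$

## 3. Two supplements

Neither supplement is needed for Theorem 1.

### Alphabet size three

Theorem 1 also holds with alphabet size $3$ and loss $2304$. In Lemma 4, replace the pointer of a clause $\ell_1\vee\dots\vee\ell_m$ by variables $p_1,\dots,p_m$ with values in $\{\rightarrow,\downarrow,\leftarrow\}$. Remove $\leftarrow$ from the domain of $p_1$ and $\rightarrow$ from that of $p_m$. Impose the $2m-1\le9$ constraints

$$
p_i={\downarrow}\ \Longrightarrow\ \ell_i\quad(i\le m),\qquad\qquad (p_i,p_{i+1})\ne(\rightarrow,\leftarrow)\quad(i<m).
$$

If they all hold, then the first $p_i$ different from $\rightarrow$ equals $\downarrow$, so the clause is satisfied. The total loss is therefore $256\cdot9=2304$.

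Represent a pointer to $\ell_i$ by the string $\rightarrow^{i-1}\,\downarrow\,\leftarrow^{m-i}$. To move it between true literals $\ell_i$ and $\ell_j$ with $i<j$, first set $p_j={\downarrow}$, and then set $p_{j-1},\dots,p_i$ to $\rightarrow$ in that order. No constraint is violated, and the reversed sequence moves the pointer back. Completeness follows as before.

Alphabet size $2$ is impossible unless $\mathrm P=\mathrm{PSPACE}$. Deciding whether a perfect path exists is in P for 2-CNF formulas and PSPACE-complete for 3-CNF formulas [GKMP09]. Lemma 4, followed by a reduction to alphabet size $2$, would reduce the second problem to the first.

### Growing alphabets

One may want time polynomial in $W$ as well, which the proof in [Ohs24a] does not address. For this it suffices to replace Lemma 2 by a standard polynomial-size PCP of proximity [BGHSV06, Din07], in the following form.

> There are constants $q$ and $\rho>0$ and a polynomial-time algorithm that maps a circuit with inputs $X$ to a $q$-CNF formula $\Phi(X,Y)$. Every accepted input extends, in polynomial time, to a satisfying assignment of $\Phi$. If $X$ has relative distance at least $1/8$ from every accepted input, then at least a $\rho$ fraction of the clauses is violated, whatever $Y$ is.

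Encode labels by Hadamard codewords, of length less than $2W$. These have relative distance $1/2$, so the analogue of (1) holds. Apply the quoted result to the circuit that accepts exactly the encodings of pairs in $R$. If the decoded pair is not in $R$, then $(A_1,A_2)$ has distance at least $1/8$ from every accepted input. This gives Lemma 2 with $Y$ in place of $B$, width $q$, and $\rho$ in place of $1/64$.

Repeat the clause lists so that their lengths for different edges are within a factor $2$ of each other. The proofs of Lemmas 3 and 4 then give alphabet size $q+2$ and loss $8(q+2)/\rho$, in time $\operatorname{poly}(W,|V|,|E|)$.
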